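\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{clm}[thm]{Claim}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\io}{\int_\Omega}
\newcommand{\po}{\partial\Omega}
\newcommand{\ob}{\overline{\Omega}}
\newcommand{\plap}{\Delta_pu}

\begin{document}
\title[A short proof for a crystal surface model]{A short existence proof for a crystal surface model involving the $p$-Laplace operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One implicit time step in a continuum model of crystal surface relaxation leads to the Neumann problem for $-\Delta e^{-\plap}+au=f$. X.~Xu proved that for $1<p\le 2$, $N\le 4$ and $f\in W^{1,p}$ this problem has a weak solution in which the exponent is a measure. We give a short proof, valid for every $p>1$ and every dimension $N$. The only approximation is to cut off a logarithm from below. Two test functions then give all the estimates, and the monotonicity of the cut-off locates the singular part of the exponent.
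\end{abstract}
\maketitle

\section{Introduction}

Fix a bounded domain $\Omega\subset\RN$ with outer unit normal $\nu$, numbers $p>1$ and $a>0$, and a function $f$ on $\Omega$. This note concerns the problem
\begin{align}
-\Delta e^{-\plap}+au&=f\quad\text{in }\Omega,\label{sta1}\\
\nabla u\cdot\nu=\nabla e^{-\plap}\cdot\nu&=0\quad\text{on }\po,\label{sta2}
\end{align}
where $\plap=\operatorname{div}F(\nabla u)$ and $F(z)=|z|^{p-2}z$.

The problem is one implicit time step for $\partial_tu=\Delta e^{-\plap}$, a model for the height $u$ of a relaxing crystal surface \cite{KDM,MW}. The exponent $-\plap$ is the chemical potential, and $\rho=e^{-\plap}$ is the density of adatoms. In these variables \eqref{sta1} reads
\begin{equation}\label{sys}
-\Delta\rho+au=f,\qquad -\plap=\ln\rho .
\end{equation}

For $p=2$, Liu and Xu \cite{LX} solved the evolution problem and found that the exponent can be a measure with a singular part. Gao, Liu and Lu \cite{GLL} treated that case as a gradient flow. Xu \cite{X1} proved existence for \eqref{sta1}--\eqref{sta2} when $1<p\le2$, $N\le4$, $\po\in C^{2,\alpha}$ and $f\in W^{1,p}(\Omega)$. In \cite{X2} he added a $1$-Laplacian to the exponent and obtained existence and partial regularity for $f\in W^{1,p}(\Omega)\cap L^\infty(\Omega)$. That result is stated for all $p>1$ and all $N$, and its proof, which uses De Giorgi iteration, is written out for $p\le2<N$. Price and Xu \cite{PX} treated the evolution problem for $1<p\le2$.

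We use the notion of solution of \cite{X1}. Put $V=W^{1,p}(\Omega)$. Let $p^*=Np/(N-p)$ if $p<N$, and let $p^*$ be any exponent in $(1,\infty)$ otherwise. For $u\in V$ we always understand $\plap$ as the element of $V^*$ given by
\begin{equation}\label{pair}
\langle-\plap,\xi\rangle=\io F(\nabla u)\cdot\nabla\xi\,dx,\qquad \xi\in V.
\end{equation}
This incorporates the condition $\nabla u\cdot\nu=0$. An element of $V^*$ belongs to the space $\mathcal M(\ob)$ of finite signed Radon measures if it acts on $V\cap C(\ob)$ as integration against such a measure. The measure is unique, because $V\cap C(\ob)$ is dense in $C(\ob)$.

\begin{defn}\label{def}
A weak solution of \eqref{sta1}--\eqref{sta2} is a pair $(u,\rho)$ such that:
\begin{enumerate}
\item[(D1)] $\rho\in W^{2,p^*}(\Omega)$, $u\in V$, and $\plap\in\mathcal M(\ob)\cap V^*$;
\item[(D2)] $\rho=e^{g_a}$ a.e., where $-\plap=g_a+\nu_s$ is the Lebesgue decomposition, so that $g_a\in L^1(\Omega)$ and $\nu_s$ is concentrated on a set $A_0$ of Lebesgue measure zero;
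\item[(D3)] $-\Delta\rho+au=f$ a.e.\ in $\Omega$, and $\nabla\rho\cdot\nu=0$ a.e.\ on $\po$.
\end{enumerate}
\end{defn}

In \cite{X1} the set $A_0$ is called the support of $\nu_s$, and the set produced there is the zero set of $\rho$. The same is true here. The following statement contains the main theorem of \cite{X1}.

\begin{thm}\label{main}
Let $N\ge1$, let $\Omega\subset\RN$ be a bounded domain with $C^{1,1}$ boundary, and let $1<p<\infty$, $a>0$ and $f\in W^{1,p}(\Omega)$. Then \eqref{sta1}--\eqref{sta2} has a weak solution with $a\|\nabla u\|_p\le\|\nabla f\|_p$. Its singular part $\nu_s$ is nonpositive and is concentrated on
\begin{equation}\label{A0}
A_0=\Big\{x\in\ob:\ \liminf_{r\to0}\,r^{-N}\int_{\Omega\cap B_r(x)}\rho\,dy=0\Big\}.
\end{equation}
\end{thm}

If $N<3p$, then $W^{2,p^*}(\Omega)\subset C(\ob)$, and $A_0$ is the compact set $\{\rho=0\}$.

The idea of the proof is as follows. The energy estimate for \eqref{sys} bounds $\nabla u$ in $L^p$ and $\nabla\sqrt\rho$ in $L^2$. The central task in \cite{X1} is to combine such bounds with $\io\ln\rho\,dx=0$ so that the approximate densities do not tend to infinity. We discard the bound on $\nabla\sqrt\rho$. The first equation in \eqref{sys} is linear and determines $\rho$ from $u$ up to a constant. Hence the bound on $u$ already controls $\nabla\rho$ in $L^p$, and only one real number is left to estimate. Testing the second equation with $\rho-1$ bounds that number and $\|\ln\rho\|_1$ together.

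To make this rigorous we replace $\ln s$ by $\ln\max\{s,e^{-k}\}$ and change nothing else. The approximate densities need not be positive or bounded. Consequently the Moser iteration, the H\"older estimates, the $C^{1,\lambda}$ theory of the $p$-Laplacian and the approximation of $f$ used in \cite{X1} all become unnecessary. So do the level-set estimates and the argument by contradiction that show there that $\rho$ is finite. The only regularity result we need is the $W^{2,q}$ estimate for the Laplacian, which \cite{X1} also uses.

Several ingredients are borrowed. The system \eqref{sys}, the energy estimate, and the idea of identifying the measure on the sets $\{\rho>\varepsilon\}$ come from \cite{LX,X1}. The second equation is tested with a truncation of $(\rho-1)^+$ in \cite{X1} and with $\sqrt\rho$ in \cite{PX}, in both cases using $p\le2$. Xu remarks in \cite[Section 3]{X1} that an $L^p$ estimate of $\nabla\rho$ not involving $\|\rho\|_1$ would remove this restriction from that step; we get one by subtracting the mean. Regularizing a singular monotone term, and bounding it in $L^1$ by testing with the unknown minus a constant, is familiar from the Cahn--Hilliard equation \cite{KNP}. Lemma \ref{bm} is the truncation argument of Boccardo and Murat \cite{BM}, a version of which also appears in \cite{X1}. Our last step treats $\nu_s$ as the reaction of the obstacle $\rho\ge0$, in the spirit of \cite{B}. None of the results of these papers is assumed below.

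Section 2 contains the tools, Section 3 the proof, and Section 4 a comment on the evolution problem. We write $p'=p/(p-1)$, $\|\cdot\|_q$ for the norm of $L^q=L^q(\Omega)$, and $L^q_0$ for the subspace of functions with mean zero. Constants $c$ never depend on the index $k$.

\section{Preliminaries}

From now on the hypotheses of Theorem \ref{main} are in force. Besides basic measure theory and Sobolev space theory, including the continuity of $w\mapsto w^+$ on $V$, we quote two classical results. The first is the $L^q$ theory of the Neumann problem (\cite[Section 2.4]{G}, with the Fredholm alternative). The second is the Leray--Schauder theorem \cite[Theorem 11.3]{GT}.

\begin{lem}\label{neu}
Let $1<q<\infty$. For each $v\in L^q_0$ there is a unique $Kv\in W^{2,q}(\Omega)\cap L^q_0$ with $-\Delta Kv=v$ in $\Omega$ and $\nabla Kv\cdot\nu=0$ on $\po$. The linear map $K:L^q_0\to W^{2,q}(\Omega)$ is bounded.
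\end{lem}

\begin{lem}\label{ls}
Let $B$ be a continuous map of a Banach space into itself that sends bounded sets to precompact sets. If the solutions of $v=\sigma B(v)$, $0<\sigma\le1$, form a bounded set, then $B$ has a fixed point.
\end{lem}

We also need two standard facts about the $p$-Laplacian, which we prove.

\begin{lem}\label{inv}
There is a continuous map $S:L^{p'}_0\to L^p_0$ such that $Sg\in V$ and $-\Delta_p(Sg)=g$.
\end{lem}

\begin{proof}
Let $Sg$ be the minimizer of the strictly convex, coercive functional $J_g(u)=\frac1p\|\nabla u\|_p^p-\io gu\,dx$ on $V\cap L^p_0$. The Euler--Lagrange equation also holds for constant test functions, since $g$ has mean zero. If $g_j\to g$, then $\{Sg_j\}$ is bounded in $V$ and is a minimizing sequence for $J_g$. It therefore converges to $Sg$ weakly in $V$, and strongly in $L^p$.
\end{proof}

\begin{lem}\label{bm}
Suppose that $u_k\rightharpoonup u$ in $V$ and $-\Delta_pu_k=g_k\in L^{p'}$ with $\|g_k\|_1\le c$. Then $\Delta_pu_k\rightharpoonup\plap$ in $V^*$ along a subsequence.
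\end{lem}

\begin{proof}
Since $u_k\to u$ in $L^p$, there are positive $\delta_k\to0$ with $\|u_k-u\|_p/\delta_k\to0$. The sets $E_k=\{|u_k-u|<\delta_k\}$ then satisfy $|\Omega\setminus E_k|\to0$. Put
\[
z_k=\max\{-\delta_k,\min\{u_k-u,\delta_k\}\},\qquad
e_k=\big(F(\nabla u_k)-F(\nabla u)\big)\cdot\nabla(u_k-u)\ge0 .
\]
The $z_k$ are bounded in $V$ and tend to $0$ uniformly, hence weakly in $V$. Thus
\[
\int_{E_k}e_k\,dx=\io g_kz_k\,dx-\io F(\nabla u)\cdot\nabla z_k\,dx\to0 .
\]
So $e_k\to0$ in measure, and a.e.\ along a subsequence. At a point where $e_k\to0$, the vectors $\nabla u_k$ are bounded, because $e_k\ge(|\nabla u_k|^{p-1}-|\nabla u|^{p-1})(|\nabla u_k|-|\nabla u|)$. Their only cluster point is $\nabla u$, because $F$ is continuous and strictly monotone. Hence $F(\nabla u_k)\to F(\nabla u)$ a.e. Being bounded in $L^{p'}$, this sequence also converges weakly there.
\end{proof}

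\section{Proof of Theorem \ref{main}}

For $k=1,2,\dots$ define
\[
\ell_k(s)=\ln\max\{s,e^{-k}\},\qquad s\in\mathbb R .
\]
Each $\ell_k$ is nondecreasing, Lipschitz, and of logarithmic growth. In particular $w\mapsto\ell_k(w)$ is continuous from $L^p$ to $L^{p'}$. The approximate problem is
\begin{align}
-\Delta\rho_k&=f-au_k\quad\text{in }\Omega,\qquad\nabla\rho_k\cdot\nu=0\quad\text{on }\po,\label{ap1}\\
-\Delta_pu_k&=\ell_k(\rho_k)\quad\text{in }V^*.\label{ap2}
\end{align}

\begin{thm}\label{app}
For each $k$, problem \eqref{ap1}--\eqref{ap2} has a solution $(u_k,\rho_k)\in V\times W^{2,p}(\Omega)$ with
\begin{equation}\label{en}
a\|\nabla u_k\|_p\le\|\nabla f\|_p,\qquad a\io u_k\,dx=\io f\,dx .
\end{equation}
\end{thm}

\begin{proof}
Write $\ell=\ell_k$. We use the free constant in \eqref{ap1} to make \eqref{ap2} solvable. For $w\in L^p$, the continuous nondecreasing function $t\mapsto\io\ell(w+t)\,dx$ has limits $-k|\Omega|$ at $-\infty$ and $+\infty$ at $+\infty$. So it has a zero $t$. The set $\{w+t\ge1\}$ has positive measure, since $\ell<0$ on $(-\infty,1)$. As $\ell$ is strictly increasing on $[e^{-k},\infty)$, it follows that
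\[
\io\ell(w+t-\delta)\,dx<0<\io\ell(w+t+\delta)\,dx\qquad\text{for all }\delta>0 .
\]
Thus the zero $t=t(w)$ is unique. It depends continuously on $w$, because for fixed $\delta$ both inequalities survive a small change of $w$ in $L^p$.

Let $\bar f$ be the mean of $f$. For $v\in L^p_0$ set
\[
R(v)=Kv+t(Kv),\qquad U(v)=S\big(\ell(R(v))\big)+\bar f/a,\qquad B(v)=f-aU(v)\in L^p_0 .
\]
The map $B$ is the compact operator $K:L^p_0\to L^p$ followed by a continuous map on $L^p$. Hence $B$ is continuous and sends bounded sets to precompact sets. Moreover
\begin{equation}\label{sign}
\io v\,\ell(R(v))\,dx\ge0\qquad\text{for all }v\in L^p_0 .
\end{equation}
Indeed, if $v$ is bounded, then $R(v)\in W^{2,2}(\Omega)$ and the integral equals $\io\ell'(R(v))|\nabla R(v)|^2dx$ by Green's formula. The general case follows by density and continuity.

Now let $v=\sigma B(v)$ with $0<\sigma\le1$, and put $u=U(v)$, so that $v=\sigma(f-au)$. Test the equation $-\plap=\ell(R(v))$ with $f-au$. By \eqref{sign} and H\"older's inequality,
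\[
0\le\io F(\nabla u)\cdot\nabla(f-au)\,dx\le\|\nabla u\|_p^{p-1}\big(\|\nabla f\|_p-a\|\nabla u\|_p\big).
\]
Therefore $a\|\nabla u\|_p\le\|\nabla f\|_p$, and Poincar\'e's inequality gives $\|v\|_p\le c\|\nabla f\|_p$. By Lemma \ref{ls}, $B$ has a fixed point $v$. The functions $u_k=U(v)$ and $\rho_k=R(v)$ satisfy \eqref{ap1}--\eqref{en}.
\end{proof}

It remains to let $k\to\infty$. By \eqref{en}, $\{u_k\}$ is bounded in $V$. By \eqref{ap1},
\begin{equation}\label{rep}
\rho_k=K(f-au_k)+t_k,
\end{equation}
where $t_k$ is the mean of $\rho_k$. In particular $\|\nabla\rho_k\|_p\le c$.

\begin{clm}\label{l1}
We have $\|\rho_k\|_1+\|\ell_k(\rho_k)\|_1\le c$.
\end{clm}

\begin{proof}
Test \eqref{ap2} with $\rho_k-1$, which has the same sign as $\ell_k(\rho_k)$:
\[
\io|\rho_k-1|\,|\ell_k(\rho_k)|\,dx=\io F(\nabla u_k)\cdot\nabla\rho_k\,dx\le\|\nabla u_k\|_p^{p-1}\|\nabla\rho_k\|_p\le c .
\]
Where $e^{-1}\le\rho_k\le e$, both factors on the left are at most $2$. Elsewhere both are at least $\frac12$, so each is at most twice their product.
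\end{proof}

By Claim \ref{l1}, the numbers $t_k$ are bounded and Lemma \ref{bm} applies. Along a subsequence, $t_k\to t$ and $u_k\to u$ weakly in $V$ and strongly in $L^p$. In view of \eqref{rep} we may also assume that
\begin{equation}\label{conv}
\rho_k\to\rho:=K(f-au)+t\quad\text{in }W^{2,p}(\Omega)\text{ and a.e.},\qquad
\Delta_pu_k\rightharpoonup\plap\quad\text{in }V^* .
\end{equation}
Since $f-au\in L^{p^*}_0$, Lemma \ref{neu} gives $\rho\in W^{2,p^*}(\Omega)$ and (D3). The bound $a\|\nabla u\|_p\le\|\nabla f\|_p$ follows from \eqref{en}. Almost everywhere, $|\ell_k(\rho_k)|$ tends to $|\ln\rho|$ where $\rho>0$, and to $\infty$ where $\rho\le0$. Fatou's lemma and Claim \ref{l1} thus yield
\begin{equation}\label{pos}
\rho>0\quad\text{a.e.},\qquad\ln\rho\in L^1 .
\end{equation}
By Lebesgue's differentiation theorem, the Borel set $A_0$ in \eqref{A0} has Lebesgue measure zero.

\begin{clm}\label{meas}
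The functional $-\plap$ is a measure $\mu\in\mathcal M(\ob)$. It equals $\ln\rho\,dx$ on $\ob\setminus A_0$ and is nonpositive on $A_0$.
\end{clm}

\begin{proof}
Fix $m\ge1$. For $k\ge m$, the function
\[
\ell_m(\rho_k)+\Delta_pu_k=\ell_m(\rho_k)-\ell_k(\rho_k)
\]
is nonnegative, and its product with $(\rho_k-e^{-m})^+$ is zero. By \eqref{conv}, it converges weakly in $V^*$ to $\lambda_m:=\ell_m(\rho)+\plap$, while $(\rho_k-e^{-m})^+\to(\rho-e^{-m})^+$ strongly in $V$. Hence
\begin{equation}\label{comp}
\langle\lambda_m,\xi\rangle\ge0\quad\text{for }0\le\xi\in V,\qquad
\langle\lambda_m,(\rho-e^{-m})^+\rangle=0 .
\end{equation}
The first property gives $|\langle\lambda_m,\xi\rangle|\le\langle\lambda_m,1\rangle\|\xi\|_\infty$ for $\xi\in V\cap C(\ob)$. By the Riesz representation theorem, $\lambda_m$ is a finite nonnegative measure on $\ob$. So $-\plap$ is a measure $\mu$, and
\begin{equation}\label{dec}
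\mu=\ell_m(\rho)\,dx-\lambda_m\qquad\text{for every }m .
\end{equation}
In particular $\mu$ is nonpositive on the null set $A_0$.

To use the second property, extend $\rho$ to a nonnegative function in $W^{1,p}(\RN)$, and let $\varphi_j(x)$ be the average of the extension over $B_{1/j}(x)$. Then $\varphi_j\in V\cap C(\ob)$ and $\varphi_j\to\rho$ in $V$. The Borel function $\tilde\rho=\liminf_j\varphi_j$ is defined at every point of $\ob$. It equals $\rho$ a.e.\ and is positive outside $A_0$. Fatou's lemma for the measure $\lambda_m$, together with \eqref{comp}, gives
\[
\int_{\ob}(\tilde\rho-e^{-m})^+\,d\lambda_m\le\lim_{j\to\infty}\langle\lambda_m,(\varphi_j-e^{-m})^+\rangle=0 .
\]
Thus $\lambda_m$ vanishes on $\{\tilde\rho>e^{-m}\}$, and \eqref{dec} shows that $\mu=\ln\rho\,dx$ on this set. As $m\to\infty$, these sets increase to $\{\tilde\rho>0\}$, which contains $\ob\setminus A_0$.
\end{proof}

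By Claim \ref{meas} and \eqref{pos}, the Lebesgue decomposition of $-\plap$ has $g_a=\ln\rho$ and $\nu_s=\mu|_{A_0}\le0$. This gives (D1) and (D2), and Theorem \ref{main} follows. \qed

\section{Remarks about the time-dependent problem}

Let $u^0\in W^{1,p}(\Omega)$ and $\delta>0$. Theorem \ref{main} can be applied repeatedly with $a=1/\delta$ and $f=u^{n-1}/\delta$. For all $p>1$ and $N\ge1$, the implicit scheme
\[
\frac{u^n-u^{n-1}}{\delta}=\Delta e^{-\Delta_pu^n},\qquad n=1,2,\dots,
\]
with the boundary conditions \eqref{sta2} therefore has weak solutions, without any regularizing terms. They satisfy $\io u^n\,dx=\io u^0\,dx$ and $\|\nabla u^n\|_p\le\|\nabla u^{n-1}\|_p$. However, the bound that \eqref{rep} gives for the gradient of the density is of order $1/\delta$. Our argument thus does not justify the limit $\delta\to0$. For the evolution problem with $1<p\le2$, see \cite{PX}.

\end{document}
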